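\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Orl}{Orl}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Res}{Res}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\RW}{\mathrm{FJRW}}
\newcommand{\Db}{\mathrm{D}^{\mathrm b}}
\newcommand{\DMF}{\mathrm{DMF}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\U}{\mathbb U}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
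\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cW}{\mathcal W}
\newcommand{\fH}{\mathfrak H}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{\textbf{Landau--Ginzburg/Calabi--Yau correspondence for two cubics via restriction to the zero sections}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For the intersection of two cubics in $\PP^5$, Zhao proved that the analytic continuation from Fan--Jarvis--Ruan--Witten theory to Gromov--Witten theory is induced by an Orlov equivalence, on the subcategory generated by the Koszul matrix factorizations. We give a short proof which does not construct the image of any object. Both Chern characters are read off from one Laurent polynomial, and they are compared by summing a geometric series. The argument covers the whole category of matrix factorizations.
\end{abstract}

\tableofcontents

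\section{Introduction}

The Landau--Ginzburg/Calabi--Yau (LG/CY) correspondence goes back to Witten \cite{Witten}, who obtained a Calabi--Yau variety and a singularity as two phases of one quotient construction. The two phases can be compared in two ways. Their curve counts are related by analytic continuation, and their categories of branes are related by equivalences.

Herbst--Hori--Page \cite{HHP} predicted that the two comparisons agree. For the intersection of two cubics this is a theorem of Zhao \cite{Zhao}. The purpose of this paper is to give a simpler proof of it.

\subsection{The problem}
Let $W_1,W_2$ be cubic forms in $x_1,\dots,x_6$ which cut out a smooth threefold $X_{3,3}\subset\PP^5$. Let $\C^*$ act on $V=\operatorname{Spec}\C[x_1,\dots,x_6,p_1,p_2]$ with weights $(1,\dots,1,-3,-3)$. The two GIT quotients are the total spaces
\[
X_+=\cO_{\PP^5}(-3)^{\oplus2},\qquad X_-=\cO_{\PP(3,3)}(-1)^{\oplus6},
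\]
and $W=p_1W_1+p_2W_2$ is a function on both. The pair $(X_+,W)$ describes $X_{3,3}$, and we want to compare it with the hybrid Landau--Ginzburg model $(X_-,W)$.

\subsection{Curve-counting theories}
In genus zero, the Gromov--Witten (GW) theory of $X_{3,3}$ and the Fan--Jarvis--Ruan--Witten (FJRW) theory of $(X_-,W)$ are encoded by hypergeometric series with values in four-dimensional spaces $H_\GW$ and $H_\RW$. Following the work of Chiodo--Ruan \cite{CR} on the quintic, Clader \cite{Clader} showed that the two series differ by analytic continuation and a linear map. Zhao \cite{Zhao} made this explicit: after normalizing by Gamma classes, one finds maps
\[
\U_l\colon H_\RW\to H_\GW,\qquad l\in\Z,
\]
where $l$ labels the path of continuation.

\subsection{Relation to equivalences of categories}
Theorems of Segal \cite{Segal} and Shipman \cite{Shipman} give equivalences $\Orl_t\colon\DMF(X_-,W)\to\Db(X_{3,3})$, $t\in\Z$, analogous to those of Orlov \cite{Orlov} for hypersurfaces. Zhao defines an $H_\RW$-valued Chern character on the subcategory $\cG\subset\DMF(X_-,W)$ generated by the Koszul factorizations. We extend it to all objects in \S\ref{secch}.

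\begin{thm}[Theorem \ref{main}]
For every $t\in\Z$ and every object $\cF$ of $\DMF(X_-,W)$,
\[
\U_t(\ch\cF)=\ch\big(\Orl_{t-3}(\cF)\otimes\cO(-3)\big).
\]
\end{thm}

The case $\cF\in\cG$ is \cite[Theorem 1.1]{Zhao}. The proof there moves each Koszul factorization into Segal's window by a sequence of explicit cones, solves a recursion for the resulting Chern characters, and matches two binomial sums. We use only the existence of a representative in the window, which is part of the definition of $\Orl_t$. Let $f(T)$ be the Laurent polynomial which counts its summands with signs. Restricting to $\PP(3,3)\subset X_-$ and to $\PP^5\subset X_+$ expresses both Chern characters through $f$. Both sides of the theorem then turn out to be the value of
\[
\frac{T^3f(T)}{(1-T^3)^2}
\]
at $T=\ch\cO(1)$, so there is no need to find $f$.

For hypersurfaces, the corresponding theorem is due to Chiodo--Iritani--Ruan \cite{CIR}. Shoemaker \cite{Shoemaker} deduced a version for Fermat hypersurfaces and their quotients from the crepant transformation theorem, by a comparison in $K$-theory. The polynomial $f$ comes from physics. Aspinwall--Plesser \cite[\S\S2.2, 3.2]{AP} use it to describe brane charges in both phases of the present model, and our \S\ref{secimage} and \S\ref{secch} rest on the same idea. It is also the brane factor in the hemisphere integrals of Hori--Romo \cite{HR}, which Knapp--Pryor \cite{KP} apply to this model. With these integrals Aleshkin--Liu \cite{AL} prove wall-crossing for central charges in general Calabi--Yau abelian gauged linear sigma models, where the window appears as a convergence condition. Our contribution is the direct passage from $f$ to the maps $\U_l$, in which the window only fixes the range of summation of a geometric series.

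\subsection{Organization of the paper}
Notation is fixed in \S\ref{secterm} and \S\ref{sectwo}. The maps $\U_l$ are defined in \S\ref{secana} and the functors $\Orl_t$ in \S\ref{secorl}. The proof of the main theorem consists of Lemma \ref{restriction} and Propositions \ref{orlovside} and \ref{seriesside}. Apart from the two theorems that define $\Orl_t$, it uses only standard facts: the Lefschetz hyperplane theorem, Poincar\'e duality and Grothendieck--Riemann--Roch. For completeness, \S\ref{secana} also contains a short proof that $\U_l$ gives the analytic continuation. Thus we take definitions from \cite{Zhao}, but no results.

\section{Terminology}\label{secterm}
We put $\zeta=e^{2\pi i/3}$. If $\varphi$ is holomorphic near $c$ and $\nu$ is a nilpotent cohomology class, then $\varphi(c+\nu)$ denotes the finite Taylor sum. In particular, a rational function $R(T)$ with no pole at $T=1$ has a value at $T=e^\nu$; common factors are cancelled before substituting.

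We write $K(Y)$ for the Grothendieck group of coherent sheaves on $Y$. For the smooth varieties and stacks considered here, it equals the Grothendieck ring of vector bundles.

\section{Two parallel theories}\label{sectwo}
All conventions are those of \cite{Zhao}. The $I$-functions and the gradings $\Gr$ and $\deg_0$ are used only in \S\ref{secana}.

\subsection{Gromov--Witten theory of $X_{3,3}$}
Let $p$ be the hyperplane class of $X_{3,3}$. The state space is
\[
H_\GW=\C[p]/(p^4),\qquad \Gr(p^n)=\deg_0(p^n)=2n.
\]
By the Lefschetz hyperplane theorem and Poincar\'e duality, this is the entire even cohomology of $X_{3,3}$. Hence it contains the Chern character of every object of $\Db(X_{3,3})$. The $I$-function \cite{Givental} is
\[
I_\GW=z\sum_{n\ge0}v^{n+p/z}\,\frac{\prod_{b=1}^{3n}(3p+bz)^2}{\prod_{b=1}^n(p+bz)^6}.
\]

\subsection{Fan--Jarvis--Ruan--Witten theory of $(X_-,W)$}
The state space is the cohomology of the two twisted sectors of $\PP(3,3)$:
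\[
H_\RW=\bigoplus_{k=1}^2\big(\C\one^{(k)}\oplus\C H^{(k)}\big).
\]
Here $\one^{(k)}$ and $H^{(k)}$ are the unit and the hyperplane class of the $k$-th sector. Products are taken sector by sector, so $(H^{(k)})^2=0$, and superscripts are read modulo $3$. On $\one^{(1)},H^{(1)},\one^{(2)},H^{(2)}$, the grading $\Gr$ is $0,2,4,6$ and $\deg_0$ is $-4,-2,-4,-2$. The $I$-function \cite{Clader} is
\[
I_\RW=z\sum_{m\ge1,\ 3\nmid m}u^{m+H^{(m)}/z}\,
\frac{\prod_{0<b<m,\ 3\mid m-b}\big((H^{(m)}+bz)/3\big)^6}{\prod_{0<b<m}(H^{(m)}+bz)^2}\,\one^{(m)}.
\]

\section{Analytic continuation}\label{secana}
Only Definition \ref{defU} is needed in the later sections.

\subsection{The $\fH$-functions}
As in \cite{CIR,Zhao}, define $\fH$ in each theory by $I=z^{-\Gr/2}\big(\Gamma\cdot(2\pi i)^{\deg_0/2}\fH\big)$, with the Gamma classes
\[
\Gamma_\GW=\frac{\Gamma(1+p)^6}{\Gamma(1+3p)^2},\qquad
\Gamma_\RW=\sum_{k=1}^2\Gamma\Big(1-\frac{k+H^{(k)}}3\Big)^6\,\Gamma(1+H^{(k)})^2\,\one^{(k)}.
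\]
Since $\Gamma(x+1)=x\Gamma(x)$ and $\Gamma(x)^6\Gamma(1-x)^6$ has period $1$, this gives
\begin{align*}
\fH_\GW&=\sum_{n\ge0}zv^sA(s)\Big|_{s=n+\frac p{2\pi i}},
& A(s)&=\frac{\Gamma(1+3s)^2}{\Gamma(1+s)^6},\\
\fH_\RW&=\sum_{m\ge1,\ 3\nmid m}\phi_m(H^{(m)})\one^{(m)},
& \phi_m(h)&=\frac{(2\pi i)^2z\,u^\sigma}{\Gamma(\sigma)^2\,\Gamma(1-\sigma/3)^6}\bigg|_{\sigma=m+\frac h{2\pi i}}.
\end{align*}
Set $\log v=-3\log u$. By the ratio test, the first series converges for $|v|<3^{-6}$ and the second for $|v|>3^{-6}$.

\subsection{Linear maps relating the $\fH$-functions}
For $l\in\Z$, put
\[
g_l(T)=\frac{T^l}{1-T},\qquad \dot g_l(T)=Tg_l'(T)=\frac{lT^l}{1-T}+\frac{T^{l+1}}{(1-T)^2}.
\]

\begin{dfn}[{\cite[\S4.2]{Zhao}}]\label{defU}
Let $\U_l\colon H_\RW\to H_\GW$ be the linear map with
\[
\U_l(\one^{(k)})=\tfrac19\,\dot g_l(\zeta^ke^p),\qquad
\U_l(H^{(k)})=\tfrac13\,g_l(\zeta^ke^p),\qquad k=1,2.
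\]
\end{dfn}

\begin{thm}[Zhao]\label{continuation}
The analytic continuation of $\fH_\GW$ along the strip $2\pi(l-1)<\Im\log v<2\pi l$ is $\U_l(\fH_\RW)$.
\end{thm}

We use the Mellin--Barnes method, as in \cite{Horja,CIR,Zhao}. The reflection formula lets us avoid expanding the Gamma functions.

\begin{proof}
Let $F(s)=zv^sA(s)\,g_l(e^{-2\pi is}e^p)$, and let $L_n$ be the line $\Re s=n-\frac16$, oriented downwards. By Stirling's formula, $A(s)=O(|s|^{-2})$ as $|\Im s|\to\infty$ in any vertical strip. Also $g_l(xe^p)$ is $O(|x|^l)$ as $x\to0$ and $O(|x|^{l-1})$ as $x\to\infty$. So for $\log v$ in the given strip, $F$ decays exponentially in vertical strips, and $J=\int_{L_0}F\,ds$ is holomorphic in $\log v$.

The quotient
\[
\frac{A(s+1)}{A(s)}=3^6\,\frac{(s+\frac13)^2(s+\frac23)^2}{(s+1)^4}
\]
has modulus at most $3^6$ on $L_n$ for $n\ge0$, and at least $3^6$ for $n<0$. The last factor of $F$ has period $1$, so $\int_{L_n}F\,ds=O\big((3^6|v|)^n\big)$ for $n\in\Z$. Therefore $J$ is $2\pi i$ times the sum of the residues to the right of $L_0$ if $|v|<3^{-6}$, and $-2\pi i$ times the sum of those to the left if $|v|>3^{-6}$.

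The poles on the right are the integers $n\ge0$. If $p$ is replaced by a small complex number, Cauchy's formula shows that the integral of $F$ over $|s-n|=\frac16$ is the value of $zv^sA(s)$ at $s=n+p/2\pi i$. Taking Taylor coefficients in $p$ gives $J=\fH_\GW$ for $|v|<3^{-6}$.

At a negative integer, $A$ has a zero of order $4$, and the last factor of $F$ has a pole of order at most $4$ because $p^4=0$. So the only poles on the left are the points $-m/3$ with $m\ge1$ and $3\nmid m$. Near such a point put $s=-\frac13(m+\frac h{2\pi i})$. The reflection formula for $\Gamma(1+3s)$ gives
\[
-2\pi i\,F(s)\,ds=\frac{\phi_m(h)\,g_l(\zeta^me^{h/3}e^p)}{(2\sinh(h/2))^2}\,\frac{dh}3 .
\]
Since $(2\sinh(h/2))^{-2}=h^{-2}+O(1)$, the residue of this form is
\[
\tfrac19\,\phi_m(0)\,\dot g_l(\zeta^me^p)+\tfrac13\,\phi_m'(0)\,g_l(\zeta^me^p)
=\U_l\big(\phi_m(H^{(m)})\one^{(m)}\big).
\]
Summing over $m$ gives $J=\U_l(\fH_\RW)$ for $|v|>3^{-6}$.
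\end{proof}

\section{Orlov functor for two cubics}\label{secorl}

\subsection{Graded matrix factorizations}
Let a second torus $\C^*_R$ act on $V$ with weight $0$ on the $x_j$ and weight $2$ on $p_1,p_2$. On $[V/\C^*]$ and on its open substacks $X_\pm$, we write $\cO(a)[b]$ for the line bundle with $\C^*$-weight $a$ and $\C^*_R$-weight $b$. The $x_j$ are sections of $\cO(1)$.

\begin{dfn}
A \emph{graded matrix factorization} on one of these stacks is a $\C^*_R$-equivariant vector bundle $E$ with an endomorphism $d$ of $\C^*_R$-weight $1$ whose square is $W$. The action of $-1\in\C^*_R$ splits it as $E=E^\ev\oplus E^\odd$.
\end{dfn}

These are the objects of the triangulated categories $\DMF(X_\pm,W)$; see \cite[\S2]{Shipman}. The morphisms from $E$ to $E'$ are the degree-zero \v Cech hypercohomology classes of the complex $\mathcal Hom(E,E')$. The shift $[1]$ exchanges the even and odd parts. Up to isomorphism, the distinguished triangles come from cones of chain maps $E\to E'$, and the underlying bundle of such a cone is $E[1]\oplus E'$.

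\begin{exa}
Write $W=\sum_jx_jw_j$ with $w_j$ linear in $p_1,p_2$ and quadratic in $x$. The Koszul factorization $\cK_-$ is the bundle $\bigwedge^\bullet\big(\cO(1)[-1]^{\oplus6}\big)$, with differential given by exterior product with $(x_j)$ plus contraction with $(w_j)$. We denote by $\cG$ the triangulated subcategory of $\DMF(X_-,W)$ generated by the twists $\cK_-(q)[m]$, $q,m\in\Z$.
\end{exa}

\subsection{Orlov functor}
The \emph{window} $\cW_t$ is the homotopy category of those graded matrix factorizations on $[V/\C^*]$ which are finite sums of line bundles $\cO(a)[b]$ with $t\le a\le t+5$.

\begin{thm}[Segal {\cite[\S3.1]{Segal}}]
For every $t\in\Z$, both restriction functors $\cW_t\to\DMF(X_\pm,W)$ are equivalences.
\end{thm}

Let $\iota\colon X_{3,3}\to\PP^5$ be the inclusion and $\rho\colon X_+\to\PP^5$ the projection. Given a bounded complex $\cE$ of coherent sheaves on $X_{3,3}$, pull it back to $\rho^{-1}(X_{3,3})$ and push it forward to $X_+$. The result is $\rho^*\iota_*\cE$. It is annihilated by $W$, so it is a factorization of $W$ by coherent sheaves, with the cohomological degree recorded by $\C^*_R$. It has a finite resolution by graded matrix factorizations, whose totalization we call $\Psi(\cE)$.

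\begin{thm}[Shipman {\cite[\S3]{Shipman}}; see also Isik \cite{Isik}]
The functor $\Psi\colon\Db(X_{3,3})\to\DMF(X_+,W)$ is an equivalence.
\end{thm}

The Orlov functor $\Orl_t$ is defined as the composite
\[
\DMF(X_-,W)\xleftarrow{\ \sim\ }\cW_t\xrightarrow{\ \sim\ }\DMF(X_+,W)\xrightarrow{\ \Psi^{-1}\ }\Db(X_{3,3}).
\]
In other words, for each $\cF\in\DMF(X_-,W)$ there is an object $E=\bigoplus_j\cO(a_j)[b_j]$ of $\cW_t$ with
\begin{equation}\label{lift}
E|_{X_-}\cong\cF,\qquad E|_{X_+}\cong\Psi(\Orl_t\cF).
\end{equation}
We choose one and call $f(T)=\sum_j(-1)^{b_j}T^{a_j}$ a \emph{$t$-window polynomial} of $\cF$. It is a linear combination of $T^t,\dots,T^{t+5}$.

\subsection{Restriction to the zero sections}
Let $Z_+=\PP^5$ and $Z_-=\PP(3,3)$ be the zero sections of $X_+$ and $X_-$. For a graded matrix factorization $E$ on $X_\pm$, forget the $\C^*_R$-action and put
\[
[E]_\pm=[E^\ev|_{Z_\pm}]-[E^\odd|_{Z_\pm}]\in K(Z_\pm).
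\]

\begin{lem}\label{restriction}
The class $[E]_\pm$ depends only on the isomorphism class of $E$ in $\DMF(X_\pm,W)$, and it is additive on distinguished triangles. Moreover $[\Psi(\cE)]_+=[\iota_*\cE]$ for all $\cE\in\Db(X_{3,3})$.
\end{lem}

\begin{proof}
Since $W$ vanishes on $Z_\pm$, the restriction $E|_{Z_\pm}$ is a $\Z/2$-graded complex, and $[E]_\pm$ is the difference of the classes of its two cohomology sheaves. A \v Cech cocycle representing a morphism provides chain maps on the members of an open cover, which are homotopic on the overlaps. These induce global maps of the cohomology sheaves, compatibly with composition. So isomorphic objects have the same class. Additivity follows from the form $E[1]\oplus E'$ of a cone.

If $E=\Psi(\cE)$, then $[E^\ev]-[E^\odd]=\rho^*[\iota_*\cE]$ in $K(X_+)$, because the resolution is exact and $\rho$ is flat. Now restrict to $Z_+$, on which $\rho$ is the identity.
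\end{proof}

\section{Comparison between Orlov functor and analytic continuation}

\subsection{Image under the Orlov functor}\label{secimage}

\begin{prop}\label{orlovside}
If $f$ is a $t$-window polynomial of $\cF$, then $f(1)=f'(1)=0$ and
\[
\ch(\Orl_t\cF)=\frac{f(T)}{(1-T^{-3})^2}\bigg|_{T=e^p}.
\]
\end{prop}

\begin{proof}
Put $\cE=\Orl_t\cF$ and write $\ch\cE=c(p)$ with $c$ a polynomial. Let $P$ be the hyperplane class of $\PP^5$. By \eqref{lift} and Lemma \ref{restriction}, we have $f(e^P)=\ch(\iota_*\cE)$. The normal bundle of $X_{3,3}$ is $\cO(3)^{\oplus2}$ and $\iota_*1=9P^2$, so Grothendieck--Riemann--Roch gives
\[
f(e^P)=\iota_*\bigg(c(p)\Big(\frac{1-e^{-3p}}{3p}\Big)^2\bigg)=c(P)\,(1-e^{-3P})^2 .
\]
The outer terms are power series in $P$ which agree modulo $P^6$. As $(1-e^{-3P})^2$ is $P^2$ times a unit, $f(e^P)$ is divisible by $P^2$, and $f(e^P)/(1-e^{-3P})^2\equiv c(P)$ modulo $P^4$.
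\end{proof}

\subsection{Chern character of a matrix factorization}\label{secch}
The orbifold Chern character of $\PP(3,3)$, projected to the two twisted sectors, is a ring homomorphism $K(Z_-)\to H_\RW$. With the sectors labelled as in \cite[\S6.2]{Zhao}, it sends $\cO(1)|_{Z_-}=\cO_{\PP(3,3)}(-1)$ to
\[
\eta=\sum_{k=1}^2\zeta^{-k}\big(\one^{(k)}-\tfrac13H^{(k)}\big).
\]

\begin{dfn}
For $\cF\in\DMF(X_-,W)$, let $\ch\cF\in H_\RW$ be the image of $[\cF]_-$ under this homomorphism.
\end{dfn}

This is the analogue of the supertrace formula of Polishchuk--Vaintrob \cite{PV} on narrow sectors. By \eqref{lift} and Lemma \ref{restriction}, every window polynomial $f$ of $\cF$ satisfies
\begin{equation}\label{lgside}
\ch\cF=f(\eta).
\end{equation}
For the Koszul factorizations, the definition gives $(-1)^m\eta^q(1-\eta)^6=(-1)^m\eta^{q+6}(1-\eta^{-1})^6$, that is,
\[
\ch(\cK_-(q)[m])=(-1)^m\sum_{k=1}^2\Big(\zeta^{-k}\one^{(k)}-\tfrac13\zeta^{-k}H^{(k)}\Big)^{q+6}\Big((1-\zeta^k)\one^{(k)}-\tfrac13\zeta^kH^{(k)}\Big)^6 .
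\]
This is the value assigned to $\cK_-(q)[m]$ in \cite[\S6.2]{Zhao}. By additivity, the two Chern characters coincide on $\cG$.

\subsection{Image under $\U_l$}

\begin{prop}\label{seriesside}
Let $f(T)=\sum_{a=l-3}^{l+2}f_aT^a$ satisfy $f(1)=f'(1)=0$. Then
\[
\U_l\big(f(\eta)\big)=\frac{T^3f(T)}{(1-T^3)^2}\bigg|_{T=e^p}.
\]
\end{prop}

\begin{proof}
We have $\eta^a=\sum_{k=1}^2\zeta^{-ka}(\one^{(k)}-\frac a3H^{(k)})$. Hence $\U_l(f(\eta))=R_1(e^p)+R_2(e^p)$, where $R_k$ is the rational function
\[
R_k(T)=\frac19\sum_af_a\zeta^{-ka}\big(\dot g_l(\zeta^kT)-a\,g_l(\zeta^kT)\big)
=\frac19\sum_af_a\sum_{n\ge l}(n-a)\,\zeta^{k(n-a)}\,T^n .
\]
The expansion is valid for $0<|T|<1$. As in \cite[\S6.3]{Zhao}, we add a term with $k=0$. It vanishes, because $\sum_af_a(n-a)=nf(1)-f'(1)=0$. In the sum over $k=0,1,2$, only the exponents $n=a+3j$ survive, so
\[
R_1(T)+R_2(T)=\sum_af_aT^a\sum_{j\in\Z,\ a+3j\ge l}j\,T^{3j}.
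\]
Since $l-3\le a\le l+2$, the inner sum contains every $j\ge1$ and no $j\le-1$. It therefore equals $T^3/(1-T^3)^2$ for each $a$. Thus $R_1+R_2=T^3f(T)/(1-T^3)^2$ as rational functions. Neither $R_1$ nor $R_2$ has a pole at $T=1$, so we may substitute $T=e^p$.
\end{proof}

\subsection{Conclusion}

\begin{thm}\label{main}
For every $t\in\Z$, the square
\[
\xymatrix{
\DMF(X_-,W)\ar[rrr]^{\otimes\cO(-3)\,\circ\,\Orl_{t-3}}\ar[d]_{\ch}&&&\Db(X_{3,3})\ar[d]^{\ch}\\
H_\RW\ar[rrr]^{\U_t}&&&H_\GW
}
\]
commutes. In particular, it commutes on the subcategory $\cG$.
\end{thm}

\begin{proof}
Let $f$ be a $(t-3)$-window polynomial of $\cF$. Its exponents lie between $t-3$ and $t+2$, and $f(1)=f'(1)=0$ by Proposition \ref{orlovside}. Applying \eqref{lgside}, Proposition \ref{seriesside} and Proposition \ref{orlovside} in turn, we obtain
\[
\U_t(\ch\cF)=\U_t\big(f(\eta)\big)=\frac{T^3f(T)}{(1-T^3)^2}\bigg|_{T=e^p}=e^{-3p}\ch(\Orl_{t-3}\cF).\qedhere
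\]
\end{proof}

\begin{rmk}
The explicit Chern characters of \cite[\S6.1]{Zhao} can be recovered by long division. Let $f$ be a $t$-window polynomial of $\cK_-(q)$. The difference $T^q(1-T)^6-f(T)$ vanishes to second order at $\zeta$ and $\zeta^2$ by \eqref{lgside}, and at $1$ by Proposition \ref{orlovside}. So
\[
T^q(1-T)^6=Q(T)\,(1-T^3)^2+f(T),\qquad Q\in\Z[T^{\pm1}],
\]
and the range of exponents of $f$ determines $Q$. Proposition \ref{orlovside} gives $\ch(\Orl_t\cK_-(q))=-e^{6p}Q(e^p)$. For $q=0$ and $t=1,2$ we get $Q=1$ and $Q=1-6T$. The Chern characters are then $-e^{6p}$ and $-e^{6p}+6e^{7p}$, in agreement with \cite{Zhao}.

It also follows that $\ch\circ\Orl_t$ maps $\cG$ into $\Z[e^{\pm p}]=\bigoplus_{j=0}^3\Z\,(e^p-1)^j$. This lattice does not contain the Chern character $p^3/9$ of a point, so Theorem \ref{main} does cover objects outside $\cG$.
\end{rmk}

\end{document}
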